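\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\FP}{FPdim}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Rex}{Rex}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Vect}{\mathrm{Vec}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Determinant and trace criteria for invertible bimodule categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

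\begin{document}
\maketitle

\begin{abstract}
Bridgeman, Lootens and Verstraete characterized the invertible bimodule categories over unitary fusion categories by a dimension condition and a family of quadratic orthogonality relations. We give a criterion that needs none of their hypotheses. A finite bimodule category over finite tensor categories, in any characteristic, is invertible exactly when one linear map, a rotation of its associator, is bijective. In this generality no system of continuous equations in the associator can serve instead. For complex fusion categories, which need not be unitary or pivotal, we reduce the whole test to one weighted trace of the associator. The trace separates invertible from non-invertible bimodules by a factor of two, which is optimal. A local version applies to categories with infinitely many simple objects, such as representation categories of compact groups.
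\end{abstract}

\tableofcontents

\section{Introduction}

Morita equivalences of tensor categories are implemented by invertible bimodule categories \cite{Mue,ENO10}. In physics these are the transparent domain walls between string-net models \cite{KK}. A bimodule category is often known only through the matrices of its associators, the $F$-symbols, and one would like to read invertibility from those matrices.

Bridgeman, Lootens and Verstraete showed how to do this in the unitary case \cite[Theorem 1]{BLV}. For unitary fusion categories $\cC,\cD$, an indecomposable unitary bimodule category $\cM$ is invertible if and only if $\FP\cC=\FP\cD$ and certain characters, one for each simple object of $\cD$, are orthonormal. This is one quadratic equation in the $F$-symbols for each pair of simple objects. The proof uses the Haar integral of a $C^*$-weak Hopf algebra. The formula itself depends on unitarity, since it fails for the regular bimodule of the Yang--Lee category (Section~\ref{sec:orth}).

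\subsection{Central question}

Is there a test for invertibility that applies to every finite bimodule category, and how small can such a test be?

Our first result answers the first half. The map $\Phi$ in it is a linear map between finite-dimensional vector spaces. It is built from one component of the bimodule associator in Section~\ref{sec:rot}.

\begin{theorem}[Determinant criterion]\label{thm:det}
Let $\cC,\cD$ be finite tensor categories over an algebraically closed field, and let $\cM$ be any nonzero finite $(\cC,\cD)$-bimodule category. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cM$ is invertible;
\item[(b)] $\Phi$ is bijective;
\item[(c)] $\Phi$ is injective and $\FP\cD<2\FP\cC$.
\end{enumerate}
If $\cC,\cD,\cM$ are semisimple, (b) says that for all simple $b,d,e,f\in\cM$ the symbols $F^{abc}_d[\alpha e\beta|\mu f\nu]$, arranged with rows $(c,\beta,\mu)$ and columns $(a,\alpha,\nu)$, form a square nonsingular (possibly empty) matrix.
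\end{theorem}

Condition (b) involves no dimensions, and $\cM$ is not assumed exact or indecomposable. It is an inequation, and this is unavoidable: without semisimplicity, invertible bimodules can degenerate to non-invertible ones (Proposition~\ref{prop:nogo}).

For complex fusion categories one linear equation suffices. It uses matrices $W^{a,m}$, defined in \eqref{eq:W}, which depend only on the left module structure. We write $\dim\cC$ for the global dimension.

\begin{theorem}[Trace criterion]\label{thm:trace}
Let $\cC,\cD$ be fusion categories over $\mathbb C$, and let $\cM$ be any nonzero finite semisimple $(\cC,\cD)$-bimodule category. Put
\[
T(\cM)=\frac{\FP\cC}{\dim\cC}\sum_{a,m,c}\FP(c)\sum_{\alpha,\beta,\mu}
W^{a,m}_{\beta\alpha}\,F^{amc}_m[\beta m\mu|\mu m\alpha].
\]
If $\cM$ is invertible, then $T(\cM)=\FP\cC=\FP\cD$. Otherwise $T(\cM)$ is real and
\[
T(\cM)\ge 2\min(\FP\cC,\FP\cD).
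\]
The factor $2$ is optimal, even when $\FP\cC=\FP\cD$.
\end{theorem}

In the setting of \cite{BLV}, where $d_a=\FP(a)$, the trace becomes
\begin{equation}\label{eq:Tunitary}
T(\cM)=\sum_{a,m,c}d_a\,d_c\sum_{\alpha,\mu}F^{amc}_m[\alpha m\mu|\mu m\alpha].
\end{equation}
So the single equation $T(\cM)=\min(\FP\cC,\FP\cD)$ replaces all the orthogonality relations, the dimension condition and the indecomposability hypothesis. When $\cM$ is indecomposable on each side, the terms of \eqref{eq:Tunitary} with any one value of $m$ already decide invertibility. This remains true with infinitely many simple objects (Theorem~\ref{thm:local}).

\subsubsection*{Strategy}

Invertibility is known to mean that each category exhausts the module endofunctors for the other \cite{ENO10,FGJS}. It can also be expressed through Lagrangian algebras in Drinfeld centers, see \cite{DNO}, and \cite{SY} for the non-semisimple theory. These descriptions require computing a dual category or a center. The annular algebra of \cite{KK}, on which \cite{BLV} relies, was developed without unitarity in \cite{BZ}. We will not need it.

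For Theorem~\ref{thm:det} we compare the internal Homs of the two actions through a canonical morphism. That this morphism is invertible for an invertible bimodule is a form of the ``basic identity'' of Etingof and Ostrik \cite{EO}. What we prove is the converse, from a single test object, and the one-sided form (c). The argument is of the kind familiar from Hopf--Galois theory. Its closest precedents are the nondegeneracy criterion of Galindo and Plavnik for pointed fusion categories \cite{GP} and the Morita--Galois condition of Neshveyev and Yamashita for compact quantum groups \cite{NY}. Exactness of $\cM$ is deduced from a theorem of Coulembier, Stroi\'nski and Zorman \cite{CSZ}.

For the trace criteria we keep the idea of \cite{BLV} that intertwiners can be counted by sums of $F$-symbols. We replace the Haar integral by an averaging operator that needs no pivotal structure. Averaging of this kind underlies the semisimplicity and rigidity theorems of \cite{ENO05}. Counting only intertwiners to the identity functor makes the test linear, and weighting the counts by Frobenius--Perron dimensions produces the gap.

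\subsection{Overview}

Section~\ref{sec:prelim} fixes conventions and lists the results we quote. Section~\ref{sec:rot} constructs $\Phi$, and Section~\ref{sec:inv} proves Theorem~\ref{thm:det}. Section~\ref{sec:orth} establishes Schur orthogonality for all complex fusion categories and proves Theorem~\ref{thm:trace}. Section~\ref{sec:app} treats infinite categories and approximate data, and Section~\ref{sec:rem} records what is left open. The examples that show sharpness are computed in Appendix~\ref{app:hopf}.

\section{Preliminaries}\label{sec:prelim}

The ground field $\Bbbk$ is algebraically closed. Tensor categories are as in \cite{EGNO}: locally finite, abelian and rigid, with simple unit $\one$. They are finite or semisimple only where this is stated. All functors are linear.

\subsubsection*{Bimodule categories}

A bimodule category $\cM$ is nonzero, locally finite and abelian, with actions $\la,\ra$ that are exact in each variable. We suppress all associators except the mixed one,
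\[
s\colon (a\la m)\ra c\longrightarrow a\la(m\ra c).
\]
For $m\ne0$ the functors $-\la m$ and $m\ra-$ are faithful, because $\one$ embeds in the product of any nonzero object with its dual.

Write $\Rex_\cD(\cM)$ for the category of right exact $\cD$-module endofunctors of $\cM$, and $\Nat_\cD$ for its morphism spaces. We use the same notation for $\cC$. The actions define faithful functors
\[
\lambda\colon\cC\to\Rex_\cD(\cM),\quad a\mapsto a\la-,\qquad\qquad
\rho\colon\cD\to\Rex_\cC(\cM),\quad c\mapsto-\ra c,
\]
where the module structures on $\lambda a$ and $\rho c$ are given by $s$.

Reversing all arrows and all tensor products in $\cC$ and $\cD$ makes $\cM^{\rm op}$ a bimodule category on which $\cD$ acts from the left and $\cC$ from the right. We call it the \emph{mirror} of $\cM$. Its mixed associator is again $s$.

\subsubsection*{Skeletal data}

Suppose $\cC,\cD,\cM$ are semisimple. Sums over objects then run over isomorphism classes of simple objects. For simple $a,\dots,f$ choose bases
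\[
\alpha\in\cM(a\la b,e),\quad\beta\in\cM(e\ra c,d),\quad\mu\in\cM(b\ra c,f),\quad\nu\in\cM(a\la f,d).
\]
Write $\alpha^\dagger\in\cM(e,a\la b)$, and so on, for the bases dual to these under composition. No $*$-structure is implied. The $F$-symbols and their inverses are the scalars
\begin{align*}
F^{abc}_d[\alpha e\beta|\mu f\nu]&=\nu\circ(a\la\mu)\circ s\circ(\alpha^\dagger\ra c)\circ\beta^\dagger,\\
\bar F^{abc}_d[\alpha e\beta|\mu f\nu]&=\beta\circ(\alpha\ra c)\circ s^{-1}\circ(a\la\mu^\dagger)\circ\nu^\dagger .
\end{align*}
In a unitary gauge these are complex conjugates, so it does not matter there which of the two is called $F$.

\subsubsection*{Internal Homs}

When they exist, the objects $[b,f]\in\cD$ and $\langle e,b\rangle\in\cC$ are defined by
\[
\cD(c,[b,f])\cong\cM(b\ra c,f),\qquad \cC(\langle e,b\rangle,a)\cong\cM(e,a\la b).
\]
They come with universal morphisms $\varepsilon\colon b\ra[b,f]\to f$ and $\eta\colon e\to\langle e,b\rangle\la b$. They always exist in the finite case. By rigidity, $[b,-]$ is a $\cD$-module functor, $\langle-,b\rangle$ is a $\cC$-module functor, and the units and counits of these adjunctions are module transformations \cite[Corollary 2.13]{DSPS}.

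\subsubsection*{Dual categories}

Let $\cC,\cD,\cM$ be finite. Invertibility has its usual meaning, with respect to the relative tensor product. We quote three results, each of which also holds with the two sides exchanged.
\begin{enumerate}
\item[(R1)] $\cM$ is invertible if and only if it is exact over $\cD$ and $\lambda$ is an equivalence. See \cite[Proposition 4.2]{ENO10}, \cite[Section 3]{FGJS} and \cite[Proposition 3.5]{SY}.
\item[(R2)] If $\cM$ is exact and indecomposable over $\cD$, then $\Rex_\cD(\cM)$ is a finite tensor category of Frobenius--Perron dimension $\FP\cD$ \cite{EO}. It is fusion if $\cD$ is a complex fusion category \cite{ENO05}.
\item[(R3)] Let $p$ be a projective generator of $\cM$ and $B=[p,p]$. Then $G\mapsto[p,Gp]$ is an equivalence from $\Rex_\cD(\cM)$ to the category of $B$-bimodules in $\cD$ \cite[Sections 7.10, 7.11]{EGNO}. If the algebra $B$ is simple, then $\cM$ is exact and indecomposable over $\cD$ \cite[Theorem 7.1]{CSZ}.
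\end{enumerate}

We also need a standard consequence of duality. Tensor subcategories are full and closed under subquotients.

\begin{lemma}\label{lem:index}
If $\cA$ is a proper tensor subcategory of a finite tensor category $\cE$, then $\FP\cE\ge2\FP\cA$.
\end{lemma}

\begin{proof}
The category $\cE$ is an exact indecomposable module over both $\cA\boxtimes\cE^{\rm rev}$ and $\cE\boxtimes\cE^{\rm rev}$. The functor dual to the inclusion of the first in the second is surjective \cite[Theorem 7.17.4]{EGNO}. By (R2), its source and target have dimensions $(\FP\cE)^2$ and $\FP\cA\,\FP\cE$. If $I$ is its right adjoint, then $\FP I(\one)$ is the ratio of these dimensions \cite[Lemma 6.2.4]{EGNO}, that is, $\FP\cE/\FP\cA$. The ratio exceeds $1$ because $\cA$ is proper \cite[Proposition 6.3.3]{EGNO}. So $I(\one)$ contains $\one$ and has a further composition factor, whose dimension is at least $1$.
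\end{proof}

\section{The rotated associator and the dual category}\label{sec:rot}

For $e,b,f\in\cM$ define
\begin{equation}\label{eq:g}
g_{e,b,f}\colon\ e\ra[b,f]\xrightarrow{\ \eta\ }(\langle e,b\rangle\la b)\ra[b,f]
\xrightarrow{\ s\ }\langle e,b\rangle\la(b\ra[b,f])\xrightarrow{\ \varepsilon\ }\langle e,b\rangle\la f .
\end{equation}
Passing to the mirror exchanges the two internal Homs and turns $g_{e,b,f}$ into $g_{f,b,e}$.

Apply $\cM(-,d)$ to \eqref{eq:g}. By the Yoneda lemma the result is the linear map
\begin{equation}\label{eq:rot}
\begin{aligned}
\int^{a\in\cC}\cM(e,a\la b)\otimes\cM(a\la f,d)&\longrightarrow\Nat_{c\in\cD}\bigl(\cM(b\ra c,f),\,\cM(e\ra c,d)\bigr),\\
\xi\otimes\nu&\longmapsto\bigl(\mu\mapsto\nu\circ(a\la\mu)\circ s\circ(\xi\ra c)\bigr).
\end{aligned}
\end{equation}
In the semisimple case, take $b,d,e,f$ simple. The source then has basis $\alpha^\dagger\otimes\nu$. The coordinates on the target are given by evaluating at $\mu$ and composing with $\beta^\dagger$. So the matrix of \eqref{eq:rot} is the one described in Theorem~\ref{thm:det}.

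\begin{definition}
Let $\cC,\cD,\cM$ be finite. Choose a projective generator $p$ and an injective cogenerator $q$ of $\cM$. The \emph{rotated associator} is $\Phi=\cM(g_{p,p,p},q)$.
\end{definition}

The functor $\cM(-,q)$ is exact and faithful. Hence $\Phi$ is injective if and only if $g_{p,p,p}$ is an epimorphism, and bijective if and only if $g_{p,p,p}$ is an isomorphism. In the semisimple case we take $p=q$ to be the sum of the simple objects, and $\Phi$ is the direct sum of the matrices just described.

The rest of this section does not use finiteness.

\begin{definition}
An object $p\in\cM$ is a \emph{test object} if $[p,-]$ and $\langle-,p\rangle$ exist, $[p,-]$ is exact, and every object of $\cM$ is a quotient both of some $a\la p$ and of some $p\ra c$.
\end{definition}

In the finite case a projective generator $p$ is a test object. Indeed $-\ra c$ has an exact right adjoint, so every $p\ra c$ is projective, and this makes $[p,-]$ exact.

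Fix a test object $p$. For $e\in\cM$ consider the exact $\cD$-module functor $L_e=e\ra[p,-]$, and put $g_e=g_{e,p,-}$.

\begin{lemma}\label{lem:univ}
Let $G\in\Rex_\cD(\cM)$.
\begin{enumerate}
\item[(i)] $\Nat_\cD(L_e,G)\cong\cM(e,Gp)$. The morphism $L_{Gp}\to G$ corresponding to the identity is an epimorphism at every object.
\item[(ii)] $g_e\colon L_e\to\lambda\langle e,p\rangle$ is a module transformation. For every $a\in\cC$, the map $u\mapsto\lambda(u)\circ g_e$ is a bijection $\cC(\langle e,p\rangle,a)\to\Nat_\cD(L_e,\lambda a)$.
\item[(iii)] If $g_{p,p,p}$ is an epimorphism, or an isomorphism, then so is $g_{e,p,f}$ for all $e,f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The module adjunction $(p\ra-)\dashv[p,-]$ gives
\[
\Nat_\cD(L_e,G)\cong\Nat_\cD\bigl(e\ra-,\,G(p\ra-)\bigr)\cong\cM(e,Gp).
\]
Explicitly, $\xi\colon e\to Gp$ corresponds to
\[
e\ra[p,f]\xrightarrow{\ \xi\ }Gp\ra[p,f]\cong G(p\ra[p,f])\xrightarrow{\ G\varepsilon\ }Gf .
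\]
An epimorphism $p\ra c\to f$ factors through $\varepsilon$, so $\varepsilon$ is an epimorphism. Hence so is $G\varepsilon$.

(ii) By the explicit formula, $g_e$ corresponds to $\eta$. So $\lambda(u)\circ g_e$ corresponds to $(u\la p)\circ\eta$, and the claim is the universal property of $\eta$.

(iii) The morphism $g_p$ is a module transformation between right exact $\cD$-module functors. The property therefore passes from $f=p$ to $f=p\ra c$, and then to cokernels of maps between such objects. Every $f$ is such a cokernel. For fixed $f$, likewise, $g_{-,p,f}$ is a module transformation between right exact $\cC$-module functors, and every $e$ is the cokernel of a map $a'\la p\to a\la p$.
\end{proof}

\begin{proposition}\label{prop:galois}
The functor $\lambda$ is an equivalence if and only if $g_{p,p,p}$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose $\lambda$ is an equivalence. Identify $L_p$ with some $\lambda x$, so that $g_p=\lambda(v)$ with $v\colon x\to\langle p,p\rangle$. By Lemma~\ref{lem:univ}(ii), $\cC(v,a)$ is bijective for every $a$. So $v$ is an isomorphism.

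Conversely, suppose $g_{p,p,p}$ is an isomorphism. Then every $g_e$ is an isomorphism, so
\[
\lambda\colon\cC(x,a)\to\Nat_\cD(\lambda x,\lambda a)
\]
is bijective whenever $x=\langle e,p\rangle$. For arbitrary $x$, the counit $\langle x\la p,p\rangle\to x$ is an epimorphism, because the right adjoint $-\la p$ is faithful. So $x$ has a presentation by objects of the form $\langle e,p\rangle$. Both sides of the displayed map turn this presentation into a left exact sequence. Hence $\lambda$ is fully faithful.

Let $K$ be the objectwise kernel of $\varepsilon\colon L_p\to\id_\cM$. As the kernel of an epimorphism between exact module functors, it is an exact module functor. Lemma~\ref{lem:univ}(i) gives an objectwise exact sequence
\[
L_{Kp}\to L_p\to\id_\cM\to0 .
\]
Compose it with any $G\in\Rex_\cD(\cM)$. Since $G\circ L_e\cong L_{Ge}\cong\lambda\langle Ge,p\rangle$ and $\lambda$ is full, this exhibits $G$ as the objectwise cokernel of some $\lambda(u)$. Thus $G\cong\lambda(\operatorname{coker}u)$.
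\end{proof}

\section{Invertibility of bimodules}\label{sec:inv}

In this section $\cC,\cD,\cM$ are finite and $p$ is a projective generator. We first show that injectivity of $\Phi$ alone forces $\cM$ to be exact.

\begin{lemma}\label{lem:inj}
If $\Phi$ is injective, then $\cM$ is exact and indecomposable over $\cD$, and $\lambda$ identifies $\cC$ with a tensor subcategory of $\cE=\Rex_\cD(\cM)$.
\end{lemma}

\begin{proof}
By (R3), $\cE$ is abelian, and evaluation at $p$ is an exact faithful functor $\cE\to\cM$. In particular $\lambda$ is exact. By Lemma~\ref{lem:univ}(iii), each $g_e$ is an epimorphism in $\cE$.

Let $G\subset\lambda a$ be a subobject, and put $e=Gp$. By Lemma~\ref{lem:univ}(i), $G$ is the image of a morphism $L_e\to\lambda a$. By part (ii), this morphism is $\lambda(u)\circ g_e$ for some $u\colon\langle e,p\rangle\to a$. Since $g_e$ is an epimorphism,
\[
G=\operatorname{im}\lambda(u)=\lambda(\operatorname{im}u).
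\]
So every subobject of $\lambda a$ comes from a subobject of $a$, and the same follows for quotients.

Apply this to the graph of a morphism $\theta\colon\lambda a\to\lambda a'$. The graph is $\lambda x$ for some $x\subset a\oplus a'$. The projection $x\to a$ becomes invertible under the exact faithful functor $\lambda$, so it is invertible. Then $\theta$ is the image of $a\cong x\to a'$. Hence $\lambda$ is full.

Finally, $\id_\cM=\lambda\one$ is a simple object of $\cE$. Under (R3) it corresponds to the bimodule $B$, whose subobjects are the ideals of $B$. So $B$ is a simple algebra, and $\cM$ is exact and indecomposable over $\cD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Assume (a). Then $\lambda$ is an equivalence by (R1), and Proposition~\ref{prop:galois} gives (b). Lemma~\ref{lem:inj} and (R2) then give $\FP\cC=\FP\cD$, so (c) holds too.

Assume (b). Then $\cM$ is exact by Lemma~\ref{lem:inj}, and $\lambda$ is an equivalence by Proposition~\ref{prop:galois}. So (a) holds by (R1).

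Assume (c). By Lemma~\ref{lem:inj} and (R2), $\cM$ is exact, and $\lambda$ embeds $\cC$ in a finite tensor category of dimension $\FP\cD<2\FP\cC$. By Lemma~\ref{lem:index} the embedding is an equivalence, and again (a) holds.
\end{proof}

The constant in (c) cannot be improved. For $\cC=\cM=\Vect$ and $\cD=\Vect_{\mathbb Z/2}$, the map $\Phi\colon\Bbbk\to\Bbbk^2$ is injective but not bijective.

One might hope for a version of Theorem~\ref{thm:det} stated, like Schur orthogonality, as a system of equations. There is none.

\begin{proposition}\label{prop:nogo}
There are complex finite tensor categories $\cC,\cD$ with $\FP\cC=\FP\cD=4$, and $(\cC,\cD)$-bimodule structures $\cM_t$ on $\Vect$, $t\in\mathbb C$, with the following properties. The two one-sided module structures do not depend on $t$, the mixed associator is polynomial in $t$, and $\cM_t$ is invertible exactly when $t\ne0$. Consequently no system of equations that are continuous in the mixed associator characterizes invertibility over finite tensor categories.
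\end{proposition}

The family is constructed in Appendix~\ref{app:hopf}. The last assertion follows because a continuous equation that holds for all $t\neq0$ also holds for $t=0$.

\section{Schur orthogonality without unitarity}\label{sec:orth}

From now on $\Bbbk=\mathbb C$, and $\cC,\cD,\cM$ are semisimple. We assume that for any simple $m,n\in\cM$, only finitely many simple $a\in\cC$ have $\cM(a\la m,n)\ne0$. This is automatic for fusion categories.

A simple object $a\in\cC$ has a two-sided dual $\bar a$. Choose duality pairs
\[
\coev_a\colon\one\to a\otimes\bar a,\quad\ev_a\colon\bar a\otimes a\to\one,
\qquad
\coev'_a\colon\one\to\bar a\otimes a,\quad\ev'_a\colon a\otimes\bar a\to\one .
\]
Since $\one$ occurs exactly once in $\bar a\otimes a$, we can rescale the second pair so that $\ev_a\circ\coev'_a=1$. Then $\ev'_a\circ\coev_a$ is M\"uger's squared norm $|a|^2$ \cite{Mue}. For a fusion category, $\dim\cC=\sum_a|a|^2$ is positive \cite[Theorem 2.3]{ENO05}.

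For simple $m$ and basis vectors $\alpha,\beta\in\cM(a\la m,m)$, set
\begin{equation}\label{eq:W}
\Omega^{a,m}_{\alpha\beta}=(\ev_a\la m)\circ(\bar a\la\beta^\dagger\alpha)\circ(\coev'_a\la m),
\qquad W^{a,m}=(\Omega^{a,m})^{-1}.
\end{equation}
We check below that $\Omega^{a,m}$ is invertible. It is explicit skeletal data. Inserting $\sum_\nu\nu^\dagger\nu$, for a basis $\nu$ of $\cM(\bar a\la m,m)$, writes each entry as a sum of products of an entry of the left module associator and an entry of its inverse.

Let $G,H$ be $\cC$-module endofunctors of $\cM$, whose module structures we suppress. Let $\phi\colon G\to H$ be a natural transformation, not necessarily a module transformation, that vanishes on all but finitely many simple objects. Define its \emph{average} by the finite sum
\begin{equation}\label{eq:S}
S(\phi)_n=\sum_a H(\ev'_a\la n)\circ(a\la\phi_{\bar a\la n})\circ G(\coev_a\la n).
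\end{equation}
We identify $\phi\in\cM(Gm,Hm)$ with the natural transformation that vanishes on the other simple objects, and write $S_m(\phi)=S(\phi)_m$.

\begin{lemma}\label{lem:avg}
The average $S(\phi)$ is a module transformation. For $\phi\in\cM(Gm,Hm)$,
\begin{equation}\label{eq:Sm}
S_m(\phi)=\sum_a\sum_{\alpha,\beta}W^{a,m}_{\beta\alpha}\;H(\alpha)\circ(a\la\phi)\circ G(\beta^\dagger).
\end{equation}
\end{lemma}

\begin{proof}
Naturality is clear. We must show that $S(\phi)_{x\la n}=x\la S(\phi)_n$ for $x\in\cC$. For simple $a,b\in\cC$, pair $U\colon x\to b\otimes\bar a$ with $V\colon b\otimes\bar a\to x$ by
\[
(U,V)=(\ev_b\otimes\ev_a)\circ(\bar b\otimes UV\otimes a)\circ(\coev'_b\otimes\coev'_a).
\]
We claim that both sides have the form
\begin{equation}\label{eq:slide}
\sum_{a,b}\sum_i H(V_i\la n)\circ(b\la\phi_{\bar a\la n})\circ G(U_i\la n),
\end{equation}
where, for each $a$ and $b$, the $U_i$ and $V_i$ are dual bases for this pairing. This suffices, since \eqref{eq:slide} does not depend on the choice of dual bases.

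In $S(\phi)_{x\la n}$, call the summation variable $b$. Decompose $\bar b\otimes x$ by bases $u_i\colon\bar b\otimes x\to\bar a$ and $v_i\colon\bar a\to\bar b\otimes x$ with $u_iv_j=\delta_{ij}$. Naturality of $\phi$ gives \eqref{eq:slide} with
\[
U_i=(b\otimes u_i)(\coev_b\otimes x),\qquad V_i=(\ev'_b\otimes x)(b\otimes v_i).
\]
By the zigzag identities, closing the strand $b$ of $U_iV_j$ yields $u_iv_j$. Hence $(U_i,V_j)=\delta_{ij}\,\ev_a\coev'_a=\delta_{ij}$.

In $x\la S(\phi)_n$, decompose $x\otimes a$ by bases $z_i\colon x\otimes a\to b$ and $y_i\colon b\to x\otimes a$ with $z_iy_j=\delta_{ij}$. This gives \eqref{eq:slide} with
\[
U_i=(z_i\otimes\bar a)(x\otimes\coev_a),\qquad V_i=(x\otimes\ev'_a)(y_i\otimes\bar a).
\]
Closing the strand $\bar a$ of $U_iV_j$ yields $z_iy_j$. Hence $(U_i,V_j)=\delta_{ij}\,\ev_b\coev'_b=\delta_{ij}$, and the claim is proved.

For \eqref{eq:Sm}, take bases $u_i\colon\bar a\la m\to m$ and $v_i\colon m\to\bar a\la m$ with $u_iv_j=\delta_{ij}$. Then $\phi_{\bar a\la m}=\sum_iH(v_i)\,\phi\,G(u_i)$. So the term $a$ of $S_m(\phi)$ is $\sum_iH(A_i)(a\la\phi)G(A'_i)$, where
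\[
A_i=(\ev'_a\la m)(a\la v_i),\qquad A'_i=(a\la u_i)(\coev_a\la m).
\]
By the zigzag identities, these are dual bases of $\cM(a\la m,m)$ and $\cM(m,a\la m)$ for the pairing
\[
(A,A')\longmapsto(\ev_a\la m)(\bar a\la A'A)(\coev'_a\la m).
\]
The matrix of this pairing in the bases $\alpha,\beta^\dagger$ is $\Omega^{a,m}$. That matrix is therefore invertible, and the basis dual to $\alpha$ is $\sum_\beta W^{a,m}_{\beta\alpha}\beta^\dagger$.
\end{proof}

Put $n_c=\dim\Nat_\cC(\rho c,\id_\cM)$ for simple $c\in\cD$. Note that $n_\one\ge1$.

\begin{proposition}[Orthogonality of characters]\label{prop:orth}
Let $\cC$ be a fusion category and let $\cM$ be finite. For simple $c,c'\in\cD$,
\begin{align}
n_c&=\frac1{\dim\cC}\sum_{a,m}\sum_{\alpha,\beta,\mu}W^{a,m}_{\beta\alpha}\,F^{amc}_m[\beta m\mu|\mu m\alpha],\label{eq:linear}\\
\dim\Nat_\cC(\rho c,\rho c')&=\frac1{\dim\cC}\sum_{a,b,d}\ \sum_{\alpha,\beta,\mu,\mu',\nu}W^{a,b}_{\beta\alpha}\,
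F^{abc}_d[\beta b\mu|\mu d\nu]\,\bar F^{abc'}_d[\alpha b\mu'|\mu'd\nu].\label{eq:quadratic}
\end{align}
\end{proposition}

\begin{proof}
If $\phi$ is a module transformation, the term $a$ of \eqref{eq:S} is $|a|^2\phi_n$. With Lemma~\ref{lem:avg}, this shows that $S/\dim\cC$ is an idempotent on $\bigoplus_m\cM(Gm,Hm)$ with image $\Nat_\cC(G,H)$. Its diagonal blocks are $S_m/\dim\cC$, so
\[
\dim\Nat_\cC(G,H)=\frac1{\dim\cC}\sum_m\Tr S_m .
\]
For $G=\rho c$ and $H=\id_\cM$, equation \eqref{eq:Sm} gives
\begin{equation}\label{eq:TrSm}
\Tr S_m=\sum_\mu S_m(\mu)\circ\mu^\dagger
=\sum_{a,\alpha,\beta,\mu}W^{a,m}_{\beta\alpha}\;\alpha\,(a\la\mu)\,s\,(\beta^\dagger\ra c)\,\mu^\dagger .
\end{equation}
This proves \eqref{eq:linear}. For $G=\rho c$ and $H=\rho c'$, use the basis $\mu'^\dagger\mu$ of $\cM(b\ra c,b\ra c')$, where $\mu\colon b\ra c\to d$ and $\mu'\colon b\ra c'\to d$. The corresponding diagonal entry of $S_b$ is
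\[
\sum_{a,\alpha,\beta}W^{a,b}_{\beta\alpha}\;\mu'\,(\alpha\ra c')\,s^{-1}\,(a\la\mu'^\dagger)\,(a\la\mu)\,s\,(\beta^\dagger\ra c)\,\mu^\dagger .
\]
Inserting $\sum_\nu\nu^\dagger\nu$ at $a\la d$ gives \eqref{eq:quadratic}.
\end{proof}

Thus the sums \eqref{eq:quadratic} equal $\delta_{c,c'}$ exactly when $\rho$ is fully faithful. They are the non-unitary form of the orthogonality relations of \cite{BLV}. Those with $c'=\one$ imply all the others.

\begin{lemma}\label{lem:ff}
The functor $\rho$ is fully faithful if and only if $n_c=\delta_{c,\one}$ for all simple $c$.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, $\rho$ is monoidal, so $\Nat_\cC(\rho x,\rho y)\cong\Nat_\cC(\rho(x\otimes\bar y),\id_\cM)$. If $n_c=\delta_{c,\one}$, this space has dimension $\dim\cD(x\otimes\bar y,\one)=\dim\cD(x,y)$. Since $\rho$ is faithful, it is full.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}]
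By \eqref{eq:linear},
\[
T(\cM)=\FP\cC\,\sum_c\FP(c)\,n_c .
\]
If $\rho$ is not fully faithful, then $\cM$ is not invertible. By Lemma~\ref{lem:ff}, either $n_\one\ge2$ or $n_c\ge1$ for some $c\neq\one$. Hence $T(\cM)\ge2\FP\cC$.

If $\rho$ is fully faithful, then $T(\cM)=\FP\cC$. Since $n_\one=1$, the category $\cM$ is indecomposable over $\cC$. It is exact because it is semisimple. By (R2), $\rho$ identifies $\cD$ with a fusion subcategory of a fusion category of dimension $\FP\cC$. If this subcategory is the whole category, then $\cM$ is invertible by (R1), and $\FP\cD=\FP\cC$. If it is proper, then $\cM$ is not invertible, and Lemma~\ref{lem:index} gives $T(\cM)\ge2\FP\cD$.

Appendix~\ref{app:hopf} gives an example with $\FP\cC=\FP\cD=2$ and $T(\cM)=4$.
\end{proof}

\subsubsection*{Positive dimensions}

Call a semisimple tensor category \emph{positive} if it has a spherical structure in which every simple object has dimension $d_a>0$. Then $d_a\ge1$, because $a\otimes\bar a$ contains $\one$. Rigid $C^*$-tensor categories are positive. In a positive fusion category, $d_a=\FP(a)$ and $\dim\cC=\FP\cC$. For positive $\cC$ set
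\[
\Delta^\cC_m=\sum_a d_a\dim\cM(a\la m,m)>0 .
\]

\begin{lemma}\label{lem:pos}
Let $\cC$ be positive, let $\cM$ be indecomposable over $\cC$, and let $m$ be simple. Then:
\begin{enumerate}
\item[(i)] $W^{a,m}$ is $d_a$ times the identity matrix;
\item[(ii)] $\Tr S_m=\Delta^\cC_m\dim\Nat_\cC(G,H)$;
\item[(iii)] every objectwise epimorphism $r\colon G\to H$ of module functors has a section that is a module transformation.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use a module trace, in the sense of \cite{Sch}. The left internal Hom from $m$ is a module functor $J\colon\cM\to\cC$, with $J(m)=\bigoplus_a\cM(a\la m,m)\otimes a$. For an endomorphism $\psi$ in $\cM$, let $\Theta(\psi)$ be the spherical trace of $J(\psi)$. Then $\Theta$ is cyclic, it is unchanged by taking the partial trace over $a$, and $\Theta(\id_m)=\Delta^\cC_m$. The coevaluation given by the spherical structure is $d_a\coev'_a$, so the partial trace of $\beta^\dagger\alpha$ is $d_a\Omega^{a,m}_{\alpha\beta}$. Therefore
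\[
d_a\,\Omega^{a,m}_{\alpha\beta}\,\Delta^\cC_m=\Theta(\beta^\dagger\alpha)=\Theta(\alpha\beta^\dagger)=\delta_{\alpha\beta}\,\Delta^\cC_m .
\]

(ii) Every simple object is a summand of some $a\la m$, so a module transformation $\theta$ is determined by $\theta_m$. By (i) and \eqref{eq:Sm}, $S_m(\theta_m)=\Delta^\cC_m\theta_m$. By Lemma~\ref{lem:avg}, every element of the image of $S_m$ has the form $\theta_m$. So $S_m/\Delta^\cC_m$ is an idempotent of rank $\dim\Nat_\cC(G,H)$.

(iii) Choose a section $\phi$ of $r_m$, and put $\sigma=S(\phi)/\Delta^\cC_m$. By \eqref{eq:Sm}, the value of $r\sigma$ at $m$ is $S_m(r_m\phi)/\Delta^\cC_m=\id_{Hm}$. Hence $r\sigma=\id_H$.
\end{proof}

Applying (i) to each indecomposable $\cC$-module summand of $\cM$ gives \eqref{eq:Tunitary}. Part (ii) explains the formula of \cite{BLV}. In their normalization $\Delta^\cC_b=d_b^2$, and their sum is the average over $b$ of the equal numbers $\Tr S_b/\Delta^\cC_b$.

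Without positivity, the weights $W$ cannot be replaced by Frobenius--Perron dimensions. Take the regular bimodule of the Yang--Lee category, whose nontrivial simple object $\tau$ has dimension $d_\tau=(1-\sqrt5)/2$. The proof of (i) still applies, since $1+d_\tau\ne0$, and it gives $W^{\tau,\tau}=d_\tau$. The relevant $F$-symbol is $-1/d_\tau$, so the sum in \eqref{eq:linear} for $c=\tau$ is $1+d_\tau(-1/d_\tau)=0$, as it should be. With the weight $\FP(\tau)=-1/d_\tau$ it would be $1+d_\tau^{-2}\ne0$.

\section{Applications}\label{sec:app}

\subsection{One object of the bimodule, and infinite categories}

The extension of the orthogonality conditions to the setting of compact groups is suggested in \cite{BLV}. For semisimple categories that need not be finite, we call $\cM$ \emph{invertible} if both $\lambda$ and $\rho$ are equivalences. By (R1) this is the usual notion in the finite case. For $C^*$-tensor categories, compare \cite[Theorem 3.2]{NY}. Define $\Delta^\cD_m=\sum_cd_c\dim\cM(m\ra c,m)$.

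\begin{theorem}[Local trace criterion]\label{thm:local}
Let $\cC,\cD$ be positive tensor categories, with any number of simple objects. Let $\cM$ be a semisimple bimodule category that is indecomposable over $\cC$ and over $\cD$. Fix a simple $m\in\cM$ with $\Delta^\cC_m$ and $\Delta^\cD_m$ finite, and form the finite sum
\[
t_m=\sum_{a,c}d_a\,d_c\sum_{\alpha,\mu}F^{amc}_m[\alpha m\mu|\mu m\alpha].
\]
If $\cM$ is invertible, then $t_m=\Delta^\cC_m=\Delta^\cD_m$. Otherwise $t_m\ge2\min(\Delta^\cC_m,\Delta^\cD_m)$.
\end{theorem}

\begin{proof}
Let $n\subset x\la m$ and $n'\subset y\la m$ be simple. If $a$ is simple and $\cM(a\la n,n')\ne0$, then $a$ is a summand of $y\otimes a_0\otimes\bar x$ for one of the finitely many simple $a_0$ with $\cM(a_0\la m,m)\neq0$. So the finiteness assumption of Section~\ref{sec:orth} holds, and likewise on the right. It follows that the internal Homs exist, and that $m$ is a test object for $\cM$ and for its mirror.

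By \eqref{eq:TrSm} and Lemma~\ref{lem:pos},
\[
t_m=\Delta^\cC_m\sum_cd_c\,n_c .
\]
By Lemma~\ref{lem:ff}, $t_m=\Delta^\cC_m$ if $\rho$ is fully faithful, and $t_m\ge2\Delta^\cC_m$ otherwise. Passing to the mirror leaves each summand of $t_m$ unchanged. So $t_m=\Delta^\cD_m$ if $\lambda$ is fully faithful, and $t_m\ge2\Delta^\cD_m$ otherwise. It remains to show that if both functors are fully faithful, then both are equivalences.

Take $p=m$ in Section~\ref{sec:rot}, and let $r\colon\lambda\langle m,m\rangle\to Q$ be the objectwise cokernel of $g_m$. By Lemma~\ref{lem:pos}(iii), applied to the action of $\cD$, it has a section $\sigma$. Since $\lambda$ is full, $\sigma r=\lambda(u)$ for some $u$. Now $\lambda(u)g_m=0$, so $u=0$ by Lemma~\ref{lem:univ}(ii). Hence $Q=0$, and $g_{m,m,m}$ is an epimorphism.

The same argument in the mirror, using that $\rho$ is full, shows that $g_{m,m,m}$ is a monomorphism. So it is an isomorphism. Proposition~\ref{prop:galois}, applied to $\cM$ and to its mirror, shows that $\lambda$ and $\rho$ are equivalences.
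\end{proof}

For example, let $\Gamma$ be a compact group with an open subgroup $\Gamma_0$ of index $n$. Let $\Rep\Gamma$ act on both sides of $\Rep\Gamma_0$ by restriction, and take $m=\one$. Then $\Delta^\cC_m=\Delta^\cD_m=n$. Every symbol in $t_m$ equals $1$, so $t_m=n^2$. The case $n=2$ attains the bound.

\subsection{Approximate data}

Numerically computed $F$-symbols satisfy equations only approximately. Because of the gap, they can still decide invertibility. In the setting of Theorem~\ref{thm:local}, suppose the dimensions are known and each symbol in $t_m$ is known to within $\epsilon$. The error in $t_m$ is then at most $\epsilon\,\Delta^\cC_m\Delta^\cD_m$. If
\[
\epsilon<\frac1{2\max(\Delta^\cC_m,\Delta^\cD_m)},
\]
this error is less than $\frac12\min(\Delta^\cC_m,\Delta^\cD_m)$. So $\cM$ is invertible exactly when the real part of the computed sum is below $\frac32\min(\Delta^\cC_m,\Delta^\cD_m)$.

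\section{Remarks}\label{sec:rem}

The two kinds of criteria have different ranges. The determinant criterion applies to every finite bimodule category. The trace criteria use semisimplicity and characteristic zero, and Proposition~\ref{prop:nogo} shows that they have no analogue for all finite tensor categories.

Two directions are not treated here. Theorem~\ref{thm:local} requires $\Delta^\cC_m$ and $\Delta^\cD_m$ to be finite. It therefore does not cover Pontryagin or Peter--Weyl duality for an infinite group, where the sums become integrals. We also do not address the question in \cite{BLV} about bimodule 2-categories. The definition \eqref{eq:g} uses only adjoints of the actions, so it is a natural starting point for that question.

\appendix

\section{Example: Hopf algebra maps}\label{app:hopf}

Let $\pi\colon A\to A'$ be a homomorphism of finite-dimensional Hopf algebras. Let $\cC$ be the category of finite-dimensional left $A$-comodules, and $\cD$ that of finite-dimensional right $A'$-modules. Both act on $\cM=\Vect$ through their forgetful functors. Put
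\[
s(v\otimes u\otimes w)=v_{(0)}\otimes u\otimes w\cdot\pi(v_{(-1)}).
\]
The two pentagon equations for $s$ hold because $\pi$ preserves products and coproducts, and the antipode provides an inverse for $s$.

Take $p=q=\Bbbk$ in \eqref{eq:rot}. The source is $\int^VV\otimes V^*$, which is identified with $A$ by $v\otimes\nu\mapsto v_{(-1)}\nu(v_{(0)})$. The target is the space of natural endomorphisms of the dual of the forgetful functor of $\cD$, which is $A'$. The image of $v\otimes\nu$ sends a functional $\mu$ to
\[
w\longmapsto\mu\bigl(w\cdot\pi(v_{(-1)})\bigr)\,\nu(v_{(0)}).
\]
So $\Phi=\pi$. By Theorem~\ref{thm:det}, the bimodule is invertible exactly when $\pi$ is bijective.

\subsubsection*{Finite groups}

Let $\pi$ come from a homomorphism $\Gamma\to\Gamma'$ of finite groups, over $\mathbb C$. Then $\cC=\Vect_\Gamma$ and $\cD\simeq\Rep\Gamma'$, and \eqref{eq:Tunitary} reads
\[
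T(\cM)=\sum_{\gamma\in\Gamma}\sum_cd_c\,\chi_c(\pi\gamma)=|\Gamma'|\,|\ker\pi| ,
\]
where $\chi_c$ is the character of $c$. For the trivial homomorphism $\mathbb Z/2\to\mathbb Z/2$ this gives $T(\cM)=4$. That is the example needed in Theorem~\ref{thm:trace}.

\subsubsection*{Proof of Proposition~\ref{prop:nogo}}

Let $A=A'$ be Sweedler's four-dimensional Hopf algebra. It is generated by $h$ and $x$, with $h^2=1$, $x^2=0$ and $hx=-xh$. The element $h$ is grouplike, and $x$ has coproduct $x\otimes1+h\otimes x$. For $t\in\mathbb C$, the assignment $h\mapsto h$, $x\mapsto tx$ defines a Hopf algebra endomorphism $\pi_t$.

Let $\cM_t$ be the associated bimodule category. Only $s$ depends on $t$, and it does so polynomially. In the basis $1,h,x,hx$ we have
\[
\Phi=\pi_t=\operatorname{diag}(1,1,t,t).
\]
Hence $\cM_t$ is invertible if and only if $t\ne0$. \qed

\begin{thebibliography}{99}

\bibitem{BZ} A.~Bai and Z.-H.~Zhang, \emph{On the representation categories of weak Hopf algebras arising from Levin-Wen models}, arXiv:2503.06731.

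\bibitem{BLV} J.~C.~Bridgeman, L.~Lootens and F.~Verstraete, \emph{Invertible bimodule categories and generalized Schur orthogonality}, Commun. Math. Phys. \textbf{402} (2023), 2691; arXiv:2211.01947.

\bibitem{CSZ} K.~Coulembier, M.~Stroi\'nski and T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem{DNO} A.~Davydov, D.~Nikshych and V.~Ostrik, \emph{On the structure of the Witt group of braided fusion categories}, Selecta Math. \textbf{19} (2013), 237.

\bibitem{DSPS} C.~L.~Douglas, C.~Schommer-Pries and N.~Snyder, \emph{The balanced tensor product of module categories}, Kyoto J. Math. \textbf{59} (2019), 167.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, Math. Surveys Monogr. 205, AMS, 2015.

\bibitem{ENO05} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. \textbf{162} (2005), 581.

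\bibitem{ENO10} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. \textbf{1} (2010), 209.

\bibitem{EO} P.~Etingof and V.~Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004), 627.

\bibitem{FGJS} J.~Fuchs, C.~Galindo, D.~Jaklitsch and C.~Schweigert, \emph{Spherical Morita contexts and relative Serre functors}, arXiv:2207.07031.

\bibitem{GP} C.~Galindo and J.~Y.~Plavnik, \emph{Tensor functors between Morita duals of fusion categories}, arXiv:1407.2783.

\bibitem{KK} A.~Kitaev and L.~Kong, \emph{Models for gapped boundaries and domain walls}, Commun. Math. Phys. \textbf{313} (2012), 351.

\bibitem{Mue} M.~M\"uger, \emph{From subfactors to categories and topology I}, J. Pure Appl. Algebra \textbf{180} (2003), 81.

\bibitem{NY} S.~Neshveyev and M.~Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, arXiv:1704.04729.

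\bibitem{Sch} G.~Schaumann, \emph{Traces on module categories over fusion categories}, J. Algebra \textbf{379} (2013), 382.

\bibitem{SY} K.~Shimizu and H.~Yadav, \emph{Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

\end{thebibliography}
\end{document}
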